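\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\St}{\mathrm{S}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\rest}{\upharpoonright}
\newenvironment{pf}{\par{\bf Proof:}}{\hfill\dag\par\medskip}

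\title[Infinitary Erd\H{o}s-Rado Classes]{Infinitary Erd\H{o}s-Rado Classes and Minimal Accessible Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Morley's construction of Ehrenfeucht-Mostowski models to logics with infinite quantifiers, and show that large cardinals are needed to do so. From an extendible cardinal we build an Erd\H{o}s-Rado class for colorings of every infinite arity. This class has a faithful accessible functor into every large accessible category. The existence of a minimal large $\bL_{\infty,\omega_1}$-elementary category, left open by Boney and Rosick\'y, is independent of ZFC: it is consistent relative to a Woodin cardinal, and it implies that every set has a sharp. We also characterize Vop\v{e}nka's Principle by the existence of Ramsey expansions.
\end{abstract}

\maketitle

\section{Introduction}

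The aim of this paper is to find out how much of the theory of indiscernibles survives when quantifiers and colorings have infinite arity. In finite arity, the theory rests on the Erd\H{o}s-Rado Theorem \cite{er56}. Morley \cite{morley} used it to build Ehrenfeucht-Mostowski models \cite{em} that omit types, and so models of any $\bL_{\infty,\omega}$-theory with arbitrarily large models. Makkai and Par\'e recast this as a statement about categories.

\begin{fact}[Morley; {\cite[Theorem 3.4.1]{mp}}]\label{morley-fact}
Every large $\bL_{\infty,\omega}$-elementary category receives a faithful functor, preserving directed colimits, from the category of linear orders.
\end{fact}

One says that linear orders form a \emph{minimal} large $\bL_{\infty,\omega}$-elementary category. The strength of this lies in its uniformity: a single index class serves every theory, however large its language. Building on Shelah \cite[Section VII.2]{shc}, Boney \cite{boney} introduced Erd\H{o}s-Rado classes to describe the index classes for which Morley's argument works. He records as open whether there is a minimal large $\bL_{\infty,\omega_1}$-elementary category, and whether that logic has any version of Ehrenfeucht-Mostowski models \cite[end of Section 5.2]{boney}. Rosick\'y \cite[Section 4]{ros} studies the same problem for $\lambda$-accessible categories with $\lambda$ uncountable, and proposes a candidate.

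The evidence so far has been negative. Well-orders are $\bL_{\omega_1,\omega_1}$-definable and have no nontrivial automorphisms, so linear orders cannot be the index class (see also \cite{bglrv}). Well-orders cannot be either, since there is a large $\aleph_1$-accessible category whose objects have no nontrivial endomorphisms \cite[Example 4.2]{ros}. The combinatorial tool fails too.

\begin{fact}[Erd\H{o}s-Rado \cite{er52}]\label{er-fact}
For every cardinal $\chi$, we have $\chi\not\rightarrow(\aleph_0)^{\aleph_0}_2$.
\end{fact}

Nevertheless, large cardinals give Fact \ref{morley-fact} for every $\bL_{\infty,\lambda}$, and they cannot be avoided.

\begin{theorem}\label{main-thm}\
\begin{enumerate}
\item Suppose there is an extendible cardinal. Then for every regular $\lambda$ there is a minimal large $\bL_{\infty,\lambda}$-elementary category, and it can be taken to be $\lambda$-accessible. Moreover, there is a single large accessible category with a faithful accessible functor into every large accessible category.
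\item For a fixed $\lambda$, the first conclusion follows from a $C^{(2)}$-strong cardinal $\kappa\geq\lambda$. In particular, if $\delta$ is Woodin, then it holds in $V_\delta$ for every $\lambda$.
\item Suppose some set of ordinals has no sharp (for instance, $V=L$). Then for every large accessible category $\cM$ there is a large $\aleph_1$-accessible category that receives no faithful functor from $\cM$. For no uncountable regular $\lambda$ is there a minimal large $\bL_{\infty,\lambda}$-elementary or $\lambda$-accessible category.
\end{enumerate}
\end{theorem}

So the problem is independent of ZFC, relative to a Woodin cardinal. We do not determine its exact consistency strength. We do show that the last conclusion of (1) refutes global square and does not follow from a supercompact cardinal. Rosick\'y's particular candidate fails in ZFC (Example \ref{par-ex}).

Part (1) comes from a structural Ramsey theorem with no restriction on the exponent.

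\begin{theorem}\label{main-ramsey-thm}
If $\kappa$ is extendible, then there is a $\kappa$-accessible class $\cK^\kappa$ of well-ordered relational structures, closed under substructures and with arbitrarily large members, that has the following property. For every $B\in\cK^\kappa$ and every cardinal $\theta$ there is $C\in\cK^\kappa$ such that, for every coloring of all subsets of $C$ with $\theta$ colors, there is a copy of $B$ in $C$ in which isomorphic subsets have the same color.
\end{theorem}

This is compatible with the axiom of choice because no member of $\cK^\kappa$ embeds properly into itself; compare Gardiner and Schilhan \cite[Proposition 1]{gs}, who study structural relations with infinite exponent in the absence of choice. The closest positive results with choice that we know of have finite exponent, such as Shelah's consistency theorem for graphs and models \cite{sh289} and the examples in \cite[Section 3.1]{boney}. For negative relations with infinite exponent, see Galvin and Prikry \cite{gp}.

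The class $\cK^\kappa$ consists of the structures that locally look like $\kappa$ with \emph{all} of its relations of arity less than $\kappa$. An extendibility embedding $j$ makes each coloring of $j(\kappa)$ part of the language of $j(B)$, and elementarity then makes $j[B]$ homogeneous. The ingredients are classical. Types in such a structure are ultrafilters, and they cohere in the manner of an extender \cite[Section 26]{kan}. Treating $j[B]$ as a small subset of $j(B)$ is the idea of Magidor's compactness theorem for second-order logic \cite{mag}. Our lower bounds adapt the proofs that Chang's Conjecture yields $0^\sharp$ and refutes square.

\subsection{Outline}

Section \ref{prelim-sec} adapts types and blueprints to infinite arity and introduces the index classes. Section \ref{spr-sec} proves the partition theorem. Section \ref{er-sec} derives a Generalized Morley's Omitting Types Theorem and the first two parts of Theorem \ref{main-thm}. Section \ref{further-sec} proves the converses, including the third part. Section \ref{app-sec} gives applications to square bracket relations and to Vop\v{e}nka's Principle.

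\subsection{Conventions}

Since functors are proper classes, we work in G\"odel-Bernays set theory with global choice, which is conservative over ZFC. Theorem \ref{equiv-thm} gives a first-order form of the main problem.
\begin{itemize}
\item The letter $\lambda$ always denotes an infinite regular cardinal.
\item Languages are sets and arities are ordinals. A language is \emph{$\lambda$-ary} iff all its arities are less than $\lambda$. Formulas of $\bL_{\infty,\lambda}$ have fewer than $\lambda$ free variables.
\item A tuple is a function $a$ whose domain is an ordinal. Its image under a map $f$ is $f\circ a$, and its subtuples have the form $a\circ s$. The pointwise image of a set $X$ is $f[X]$.
\end{itemize}

\section{Preliminaries}\label{prelim-sec}

\subsection{Classes, categories, and types}

\begin{defin}\
\begin{enumerate}
\item The \emph{type} $\tp(a;N)$ of $a\in{}^\gamma N$ is the set of atomic formulas, including equalities, in the variables $x_i$ ($i<\gamma$) that hold of $a$. If $p=\tp(a;N)$ and $s:\gamma'\to\gamma$, then $p^s:=\tp(a\circ s;N)$. This depends only on $p$ and $s$.
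\item $\St^{<\lambda}_\tau$ is the set of types of length less than $\lambda$ realized in $\tau$-structures, and $\St^{<\lambda}_\cK$ is the set of those realized in members of a class $\cK$.
\item A \emph{$\lambda$-universal class} is an isomorphism-closed class $\cK$ of structures in a $\lambda$-ary relational language such that $I\in\cK$ iff every substructure of $I$ of size less than $\lambda$ is in $\cK$. Its arrows are the embeddings.
\end{enumerate}
\end{defin}

In a $\lambda$-universal class, $\lambda$-directed colimits are unions and members of size less than $\lambda$ are $\lambda$-presentable. So the class is $\lambda$-accessible. It is also $\lambda'$-universal for every regular $\lambda'\geq\lambda$. A category is \emph{large} iff it is not equivalent to a small one; a $\lambda$-universal class is large iff it has a member on every set.

\begin{defin}\label{min-def}\
\begin{enumerate}
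\item A category is \emph{$\bL_{\infty,\lambda}$-elementary} iff it is equivalent to one of the following form. The objects are the models of a set $T$ of $\bL_{\infty,\lambda}$-sentences in a $\lambda$-ary language. The arrows are the maps preserving a given set $\Delta$ of $\bL_{\infty,\lambda}$-formulas that includes the atomic ones.
\item A large $\bL_{\infty,\lambda}$-elementary category is \emph{minimal} iff it has a faithful functor preserving $\lambda$-directed colimits into every large $\bL_{\infty,\lambda}$-elementary category. Minimal large $\lambda$-accessible categories are defined in the same way.
\item A large accessible category is \emph{minimal} iff it has a faithful accessible functor into every large accessible category.
\end{enumerate}
\end{defin}

Every $\lambda$-accessible category is $\bL_{\infty,\lambda}$-elementary: it is equivalent to a category of $\lambda$-flat presheaves, and flatness is expressible in $\bL_{\infty,\lambda}$ (see \cite{mp} or \cite[Theorems 2.26 and 5.35]{ar}). Item (1) covers both the homomorphisms of \cite{mp} and the fragment-elementary maps of \cite{boney}. The choice of convention does not matter below. Our minimal categories and counterexamples are $\lambda$-universal classes, and they keep their properties if the arrows are cut down to those elementary for a fragment.

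\subsection{Blueprints}

The next definition is \cite[Section 2.2]{boney} with longer tuples.

\begin{defin}
Let $\cK$ be $\lambda$-universal and let $\tau_1$ be a $\lambda$-ary language. A \emph{blueprint} is a map $\Phi:\St^{<\lambda}_\cK\to\St^{<\lambda}_{\tau_1}$ such that
\begin{enumerate}
\item $\Phi(p)$ has the same length as $p$ and the same equalities between variables; and
\item $\Phi(p^s)=\Phi(p)^s$ whenever $p$ has length $\gamma$, $\gamma'<\lambda$, and $s:\gamma'\to\gamma$.
\end{enumerate}
For $I\in\cK$, $EM(I,\Phi)$ is the $\tau_1$-structure generated by $I$ in which each $a\in{}^{<\lambda}I$ has type $\Phi(\tp(a;I))$. Its reduct to $\tau$ is $EM_\tau(I,\Phi)$.
\end{defin}

As usual, $EM(I,\Phi)$ is the set of terms over $I$ modulo the equalities that $\Phi$ prescribes. Since $\lambda$ is regular, any set of fewer than $\lambda$ terms mentions fewer than $\lambda$ elements of $I$, so (2) makes this well defined. Every embedding $I\to J$ extends uniquely to an embedding $EM(I,\Phi)\to EM(J,\Phi)$.

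Suppose $\bK$ is given by $T$ and $\Delta$ in the language $\tau$. Let $\cF$ be a set of formulas that contains $T\cup\Delta$ and is closed under subformulas, reading $\forall$ as $\neg\exists\neg$. Let $\tau_1$ be the $\lambda$-ary language that adds a constant and Skolem functions for the existential formulas of $\cF$. Every nonempty model of $T$ has a \emph{Skolem expansion} to $\tau_1$, and every substructure of a Skolem expansion is $\cF$-elementary in it.

\begin{prop}\label{em-prop}
With this notation, let $\Phi:\St^{<\lambda}_\cK\to\St^{<\lambda}_{\tau_1}$ be a blueprint such that each $\Phi(p)$ is realized in a Skolem expansion $N_p$ of a model of $T$. Then $I\mapsto EM_\tau(I,\Phi)$ is a faithful functor $\cK\to\bK$ that preserves $\lambda$-directed colimits. If a set of $\cF$-formulas in fewer than $\lambda$ variables is omitted by every $N_p$, then it is omitted by every $EM_\tau(I,\Phi)$.
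\end{prop}

\begin{pf}
Let $X\subseteq Y\subseteq I$ with $|Y|<\lambda$, and let $p$ be the type of an enumeration of $Y$. Then $EM(Y,\Phi)$ embeds in $N_p$, and the images of both $EM(X,\Phi)$ and $EM(Y,\Phi)$ are $\cF$-elementary there. So $EM(X,\Phi)\prec_\cF EM(Y,\Phi)$, and both satisfy $T$.

Now $EM(I,\Phi)$ is the $\lambda$-directed union of these structures, so each is $\cF$-elementary in it by the Tarski-Vaught induction on formulas. Every tuple of length less than $\lambda$ lies in one of them. It follows that $EM_\tau(I,\Phi)$ satisfies $T$ and omits the required sets, and that the induced maps are $\cF$-elementary and hence are arrows of $\bK$.

The functor is faithful because the map induced by $f$ extends $f$. It sends $\lambda$-directed unions to $\lambda$-directed unions of $\cF$-elementary systems. These are colimits in $\bK$, since each formula of $\Delta$ has fewer than $\lambda$ free variables.
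\end{pf}

\begin{cor}\label{skel-cor}
Every large $\bL_{\infty,\lambda}$-elementary category receives a faithful functor preserving $\lambda$-directed colimits from some large $\lambda$-universal class.
\end{cor}

\begin{pf}
Let $S\subseteq\St^{<\lambda}_{\tau_1}$ be the set of types realized in Skolem expansions of models of $T$, and take a relation symbol $P_q$ for each $q\in S$. Let $\cK$ consist of the structures $I$ in which each $a\in{}^{<\lambda}I$ satisfies exactly one $P_q$, this $q$ has the same equalities as $a$, and $P_q(a)$ implies $P_{q^s}(a\circ s)$. This class is $\lambda$-universal. It is large because every Skolem expansion gives a member with the same universe. Apply Proposition \ref{em-prop} to the blueprint that sends $\tp(a;I)$ to the $q$ with $P_q(a)$.
\end{pf}

\subsection{The examples}

The first example turns the proof of Fact \ref{er-fact} into a target class. It shows that an index class for $\bL_{\infty,\omega_1}$ needs more structure than an order.

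\begin{example}[Parity structures]\label{par-ex}
For a sequence $a$ of length $\omega$, let $a^+$ be its shift $n\mapsto a(n+1)$. Let $\cK^{par}$ be the $\aleph_1$-universal class of sets with an $\omega$-ary relation $P$ such that exactly one of $P(a)$ and $P(a^+)$ holds for each injective $a$.

This class is large. Given a set, call two injective sequences equivalent iff they have a common iterated shift, and choose a representative $r$ of each class. If the $n$th shift of $a$ is the $m$th shift of $r$, let $P(a)$ hold iff $n+m$ is even. Injectivity makes the parity well defined.

Rosick\'y \cite[Problem 4.4]{ros} asks whether $\mathrm{Ind}_{\aleph_\gamma}\cC_\gamma$ is minimal for $\gamma>0$. Here the objects of $\cC_\gamma$ are the ordinals below $\omega_\gamma$, and the nonidentity arrows are the order embeddings $\alpha\to\beta$ with $\alpha<\beta$. The answer is no. Suppose $F:\cC_\gamma\to\cK^{par}$ were faithful. Some $x\in F(1)$ has different images under the two arrows $1\to 2$. Its images under the arrows $1\to\omega$ then form an injective sequence in $F(\omega)$. The inclusion $\omega\to\omega+1$ sends this sequence to some $a$, and the successor map $\omega\to\omega+1$ sends it to $a^+$. So $P(a)$ iff $P(a^+)$, a contradiction.
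\end{example}

Our index classes anticipate every obstruction of this kind by putting all relations into the language.

\begin{defin}\label{k-def}
Let $\kappa$ be inaccessible and $\lambda\leq\kappa$.
\begin{enumerate}
\item The language $\tau^{\kappa,\lambda}$ has a $\gamma$-ary symbol $\dot R$ for each $\gamma<\lambda$ and each $R\subseteq{}^\gamma\kappa$. The \emph{full structure} on $\kappa$ interprets $\dot R$ as $R$.
\item A $\tau^{\kappa,\lambda}$-structure $I$ is \emph{$\nu$-standard} iff, for all $X\subseteq I$ with $|X|<\nu$ and all $\tau_0\subseteq\tau^{\kappa,\lambda}$ with $|\tau_0|<\kappa$, there is a $\tau_0$-embedding of $X$ into the full structure. It is \emph{standard} iff it is $\kappa$-standard.
\item $\cK^{\kappa,\lambda}$ is the class of $\lambda$-standard structures, and $\cK^\kappa:=\cK^{\kappa,\kappa}$.
\item $I\in\cK^{\kappa,\lambda}$ is \emph{$\chi$-big} iff every standard structure of size at most $\chi$ embeds in it.
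\end{enumerate}
\end{defin}

By definition, $\cK^{\kappa,\lambda}$ is $\lambda$-universal and its members of size less than $\lambda$ are standard. All members of $\cK^\kappa$ are standard. The symbol for the order of $\kappa$ linearly orders each member, and well-orders it if $\lambda$ is uncountable.

\begin{lemma}\label{uf-lem}
Let $p$ be a type of length $\gamma<\lambda$ realized in $\cK^{\kappa,\lambda}$, and set $U_p:=\{R\subseteq{}^\gamma\kappa:\dot R(\bar x)\in p\}$.
\begin{enumerate}
\item $U_p$ is a $\kappa$-complete ultrafilter on ${}^\gamma\kappa$.
\item For $s:\gamma'\to\gamma$ with $\gamma'<\lambda$, the ultrafilter $U_{p^s}$ is the image of $U_p$ under $b\mapsto b\circ s$.
\item `$x_i=x_k$' is in $p$ iff $\{b:b(i)=b(k)\}\in U_p$.
\end{enumerate}
In particular, $U_p$ determines $p$.
\end{lemma}

\begin{pf}
Let $a$ realize $p$. Given a partition of ${}^\gamma\kappa$ into fewer than $\kappa$ pieces, some possibly empty, embed the range of $a$ into $\kappa$ with respect to the symbols for the pieces. This shows that exactly one piece is in $U_p$, which gives (1). For (2), argue in the same way with the symbols for $R$ and $\{b:b\circ s\in R\}$. For (3), use the symbol for $\{b:b(i)=b(k)\}$.
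\end{pf}

Large members come from elementary embeddings.

\begin{lemma}\label{large-lem}
Let $j$ be an elementary embedding with critical point $\kappa$ from $V$, or from $V_\alpha$ for a limit $\alpha>\kappa$, into a transitive $M$. Suppose $\chi\leq j(\kappa)$ and ${}^{<\kappa}\chi\subseteq M$. Let $C(j,\chi)$ be the $\tau^{\kappa,\lambda}$-structure on $\chi$ that interprets $\dot R$ as the restriction of $j(R)$. Then $C(j,\chi)$ is standard.
\end{lemma}

\begin{pf}
Let $a\in{}^\eta\chi$ be injective and let $R_i\subseteq{}^{\gamma_i}\kappa$ for $i<\zeta$, where $\eta,\zeta<\kappa$. Set
$$D:=\{(i,s): i<\zeta,\ s:\gamma_i\to\eta,\ a\circ s\in j(R_i)\}.$$
Then $D\in V_\kappa$, so $j(D)=D$. Also $j(\langle R_i:i<\zeta\rangle)=\langle j(R_i):i<\zeta\rangle$ and $a\in M$. By elementarity, there is an injective $b\in{}^\eta\kappa$ such that $b\circ s\in R_i$ iff $(i,s)\in D$. The map $a(\xi)\mapsto b(\xi)$ is the required embedding.
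\end{pf}

We use two large cardinal notions. A cardinal $\kappa$ is \emph{extendible} iff for every $\alpha>\kappa$ there is an elementary $j:V_\alpha\to V_\beta$ with critical point $\kappa$ and $j(\kappa)>\alpha$.

Let $C^{(2)}$ be the club class of $\delta$ with $V_\delta\prec_{\Sigma_2}V$. A cardinal $\kappa$ is \emph{$C^{(2)}$-strong} iff for every $\alpha>\kappa$ there is an elementary $j:V\to M$ with $M$ transitive, critical point $\kappa$, $j(\kappa)>\alpha$, $V_\alpha\subseteq M$, and $(C^{(2)})^M\cap\alpha=C^{(2)}\cap\alpha$. This is the usual notion of $A$-strong for $A=C^{(2)}$; compare the $\Pi_2$-strong cardinals of \cite{bw}. If $\delta$ is Woodin, then $V_\delta$ has a proper class of them, by \cite[Theorem 26.14]{kan} applied to $A=(C^{(2)})^{V_\delta}$.

Under either hypothesis on $\kappa$, Lemma \ref{large-lem} shows that $\cK^{\kappa,\lambda}$ is large.

\section{Structural Partition Relations with Infinite Exponent}\label{spr-sec}

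As in \cite[Section 3]{boney}, the color of a tuple on a homogeneous set may depend on its type and on nothing else.

\begin{defin}
Let $B$ and $C$ be structures in the same language. An embedding $e:B\to C$ is \emph{type-homogeneous} for $c:{}^{<\sigma}C\to\theta$ iff $c(e\circ a)=c(e\circ b)$ whenever $a,b\in{}^{<\sigma}B$ have the same type. We write
$$C\rightarrow(B)^{<\sigma}_\theta$$
iff every such coloring has a type-homogeneous embedding. A substructure is type-homogeneous iff its inclusion is.
\end{defin}

\begin{theorem}\label{part-thm}
Let $\kappa$ be extendible, let $\lambda\leq\kappa$, and let $\chi,\sigma,\theta$ be infinite cardinals. Assume that $\lambda=\kappa$ or $\sigma\leq\lambda$. Then there is a standard $\tau^{\kappa,\lambda}$-structure $C$ such that
$$C\rightarrow(B)^{<\sigma}_\theta$$
for every standard $B$ of size at most $\chi$.
\end{theorem}

\begin{pf}
Fix a limit ordinal $\alpha$ above $\kappa,\chi,\sigma,\theta$, and an elementary $j:V_\alpha\to V_\beta$ with critical point $\kappa$ and $j(\kappa)>\alpha$. Write $\kappa'=j(\kappa)$ and $\lambda'=j(\lambda)$. In both cases of the hypothesis we have $\sigma\leq\lambda'$.

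Since $\beta$ is a limit ordinal, $V_\beta$ contains the full power set of each of its elements. So $\kappa'$ is inaccessible, $j(\tau^{\kappa,\lambda})=\tau^{\kappa',\lambda'}$, and $V_\beta$ computes standardness and equality of types correctly. Set $C:=C(j,\kappa')$, which is standard by Lemma \ref{large-lem}.

Let $B$ be standard of size at most $\chi$. We may assume that its universe is a subset of $\chi$, so $B\in V_\alpha$. Let $c:{}^{<\sigma}\kappa'\to\theta$. For $\gamma<\sigma$ and $i<\theta$, the color class
$$Q_{\gamma,i}:=\{b\in{}^\gamma\kappa':c(b)=i\}$$
has a symbol in $\tau^{\kappa',\lambda'}$. Let $\tau_0\subseteq\tau^{\kappa',\lambda'}$ consist of these symbols and the symbols $j(\dot R)$ for $\dot R\in\tau^{\kappa,\lambda}$. Then $|\tau_0|\leq\sigma+\theta+2^\kappa<\kappa'$.

By elementarity, $j(B)$ is a standard $\tau^{\kappa',\lambda'}$-structure, and its subset $j[B]$ has size less than $\kappa'$. So there is a $\tau_0$-embedding $h$ of $j[B]$ into the full structure on $\kappa'$. Define $e:B\to\kappa'$ by $e(x)=h(j(x))$.\medskip

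{\bf Claim 1:} $e$ is an embedding of $B$ into $C$.

It is injective. Let $R\subseteq{}^\gamma\kappa$ and $a\in{}^\gamma B$ with $\gamma<\lambda$. Since $\gamma<\kappa$, we have $j(a)=j\circ a$. The symbol $j(\dot R)$ names $j(R)$ and lies in $\tau_0$, so
$$B\vDash\dot R(a)\iff j(B)\vDash j(\dot R)(j\circ a)\iff e\circ a\in j(R)\iff C\vDash\dot R(e\circ a).$$

{\bf Claim 2:} $e$ is type-homogeneous for $c$.

Suppose $a,b\in{}^\gamma B$ have the same type, with $\gamma<\sigma$. By elementarity, $j(a)$ and $j(b)$ have the same type in $j(B)$, with respect to the whole language $\tau^{\kappa',\lambda'}$. So do their corresponding subtuples
$$j(a)\circ(j\rest\gamma)=j\circ a\qquad\text{and}\qquad j(b)\circ(j\rest\gamma)=j\circ b.$$
In particular, $j\circ a$ and $j\circ b$ satisfy the same symbols $\dot Q_{\gamma,i}$. As $h$ is a $\tau_0$-embedding, $e\circ a$ and $e\circ b$ lie in the same sets $Q_{\gamma,i}$. That is, they have the same color.
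\end{pf}

Theorem \ref{main-ramsey-thm} follows by taking $\lambda=\kappa$, $\chi\geq|B|$, and $\sigma=\chi^+$, and giving each tuple the color of its range. In the terminology of \cite{boney}, the next corollary says that $\cK^{\kappa,\lambda}$ is a combinatorial Erd\H{o}s-Rado class for infinite exponents.

\begin{cor}\label{cer-cor}
Under the hypotheses of Theorem \ref{part-thm}, $\cK^{\kappa,\lambda}$ has $\chi$-big members. There is also a cardinal $\chi'$ such that, for every $\chi'$-big $I$, every $c:{}^{<\sigma}I\to\theta$ has a $\chi$-big type-homogeneous substructure.
\end{cor}

\begin{pf}
The structure given by the theorem is standard and $\chi$-big; call it $B$. A second application gives a standard $C$ with $C\rightarrow(B)^{<\sigma}_\theta$. Take $\chi'=|C|$.
\end{pf}

\section{The Generalized Morley's Omitting Types Theorem and Minimal Categories}\label{er-sec}

We now obtain the Erd\H{o}s-Rado condition of \cite[Definition 4.1]{boney} in every arity. Since Corollary \ref{cer-cor} treats all lengths at once, no induction on the length is needed.

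\begin{theorem}[Generalized Morley's Omitting Types Theorem for $\bL_{\infty,\lambda}$]\label{gmott-thm}
Let $\kappa$ be extendible, let $\lambda$ be any regular cardinal, and set $\cK=\cK^{\kappa,\min\{\kappa,\lambda\}}$. For every $\lambda$-ary language $\tau_1$ there is a cardinal $\chi$ with the following property. If $I\in\cK$ is $\chi$-big, $N$ is a $\tau_1$-structure, and $f:I\to N$ is injective, then there is a blueprint $\Phi:\St^{<\lambda}_\cK\to\St^{<\lambda}_{\tau_1}$ such that each $p\in\St^{<\lambda}_\cK$ has a realization $a$ in $I$ with
$$\tp(f\circ a;N)=\Phi(p).$$
\end{theorem}

\begin{pf}
By Corollary \ref{cer-cor} with $\sigma=\lambda$, choose $\chi$ so that every coloring of ${}^{<\lambda}I$ by $\St^{<\lambda}_{\tau_1}$, for $I$ $\chi$-big, has a $\lambda$-big type-homogeneous substructure. Let $J\subseteq I$ be one for the coloring $a\mapsto\tp(f\circ a;N)$.

Members of $\cK$ of size less than $\lambda$ are standard, so $J$ realizes each $p\in\St^{<\lambda}_\cK$. Let $\Phi(p)$ be the common color of its realizations in $J$. If $a$ realizes $p$, then $a\circ s$ realizes $p^s$, so $\Phi(p^s)=\Phi(p)^s$. The condition on equalities holds because $f$ is injective.
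\end{pf}

If $N$ is a Skolem expansion, then Proposition \ref{em-prop} shows that the resulting models omit every set of $\cF$-formulas in fewer than $\lambda$ variables that $N$ omits. We also get Theorem \ref{main-thm}.(1).

\begin{cor}\label{min-cor}
Let $\kappa$ be extendible. For every $\lambda$, the class $\cK^{\kappa,\min\{\kappa,\lambda\}}$ is a minimal large $\bL_{\infty,\lambda}$-elementary category and a minimal large $\lambda$-accessible category. The class $\cK^\kappa$ is a minimal large accessible category.
\end{cor}

\begin{pf}
The class in question is large and $\lambda$-universal. Let $\bK$ be a large $\bL_{\infty,\lambda}$-elementary category with Skolem language $\tau_1$. Take $\chi$ from Theorem \ref{gmott-thm}, a $\chi$-big $I$, and an injection of $I$ into a Skolem expansion of a large enough object of $\bK$. Proposition \ref{em-prop} turns the resulting blueprint into the required functor. For the last assertion, recall that each accessible category is $\lambda$-accessible for some $\lambda\geq\kappa$.
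\end{pf}

For a fixed $\lambda$ we need only a blueprint, and not an actual homogeneous set. The ultrafilters of Lemma \ref{uf-lem} provide one from a much weaker hypothesis. This gives Theorem \ref{main-thm}.(2).

\begin{theorem}\label{strong-thm}
If $\kappa$ is $C^{(2)}$-strong and $\lambda\leq\kappa$, then $\cK^{\kappa,\lambda}$ is a minimal large $\bL_{\infty,\lambda}$-elementary category and a minimal large $\lambda$-accessible category.
\end{theorem}

\begin{pf}
Write $\cK=\cK^{\kappa,\lambda}$. By Corollary \ref{skel-cor}, it is enough to map $\cK$ into each large $\lambda$-universal class $\cL$. Let $\tau$ be the language of $\cL$ and let $S=\St^{<\lambda}_\cL$. Largeness of $\cL$ says:
\begin{itemize}
\item[$(*)$] every ordinal is the universe of a $\tau$-structure in which all tuples of length less than $\lambda$ have their type in $S$.
\end{itemize}
Provably in ZFC, $(*)$ holds iff it holds in every $V_\beta$ with $\beta$ a limit ordinal and $\tau,S,\lambda\in V_\beta$. The latter is a $\Pi_2$ statement about $\tau$, $S$, and $\lambda$.

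Pick $\delta\in C^{(2)}$ above $\kappa$ with $\tau,S\in V_\delta$. Let $j:V\to M$ witness $C^{(2)}$-strongness for $\alpha=\delta+1$. Then $V_\delta$ is $\Sigma_2$-elementary in both $V$ and $M$, so $M$ satisfies $(*)$. Let $N\in M$ witness $(*)$ in $M$ for the ordinal $j(\kappa)$. Since $\delta$ is a fixed point of the $\beth$ function and $V_\delta\subseteq M$, we have $|S|^M<\delta<j(\kappa)$, and $M$ computes the operations $q\mapsto q^s$ on $S$ correctly.

Let $p\in\St^{<\lambda}_\cK$ have length $\gamma$. Then $j(\gamma)=\gamma$, so in $M$ the set $j(U_p)$ is a $j(\kappa)$-complete ultrafilter on the $\gamma$-tuples from $N$. Hence there is a unique $\Phi(p)\in S$ such that
$$M\vDash\text{``}\{b\in{}^\gamma N:\tp(b;N)=\Phi(p)\}\in j(U_p)\text{''}.$$
If $s:\gamma'\to\gamma$ with $\gamma'<\lambda$, then $j(s)=s$. By Lemma \ref{uf-lem}.(2) and elementarity, $j(U_{p^s})$ is the image of $j(U_p)$ under $b\mapsto b\circ s$. Thus $\Phi(p^s)=\Phi(p)^s$. Likewise, Lemma \ref{uf-lem}.(3) shows that $p$ and $\Phi(p)$ have the same equalities. So $\Phi$ is a blueprint in $V$.

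Since $\tau$ is relational, $EM(I,\Phi)$ has the same universe as $I$. Its tuples of length less than $\lambda$ have types in $S$, so it belongs to $\cL$. The functor $I\mapsto EM(I,\Phi)$ is the identity on underlying sets and maps, so it is faithful and preserves $\lambda$-directed colimits.
\end{pf}

\section{Further results}\label{further-sec}

\subsection{A converse}

Ehrenfeucht-Mostowski models realize few types. A trace of this survives for arbitrary faithful functors, even ones that preserve no colimits.

\begin{lemma}\label{few-lem}
Let $\cM$ be a large category that is $\bL_{\infty,\nu}$-elementary for some regular $\nu$, and fix $\lambda$. There is a cardinal $\mu$ with the following property. Suppose $\cL$ is a class of structures in a common language, with embeddings as arrows, and there is a faithful functor $\cM\to\cL$. Then for every $\chi$ there are $N\in\cL$ and $X\subseteq N$ of size $\chi$ such that the tuples in ${}^{<\lambda}X$ realize at most $\mu$ types in $N$.
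\end{lemma}

The point is that $\mu$ does not depend on the language of $\cL$.\medskip

\begin{pf}
By Corollary \ref{skel-cor}, we may assume that $\cM$ is a large $\nu$-universal class. Set $\mu=|\St^{<\lambda}_\cM|$, and let $F:\cM\to\cL$ be faithful.

There is only a set of $1$-types, so some one-element $A\in\cM$ has unboundedly many embeddings into members of $\cM$. For $I\in\cM$, let $I_A$ be the set of $y\in I$ such that $\{y\}$ is the range of an embedding $f_y:A\to I$. For $x\in F(A)$, set
$$X(I,x):=\{F(f_y)(x):y\in I_A\}\subseteq F(I).$$
Faithfulness gives $|I_A|\leq\prod_{x\in F(A)}|X(I,x)|$. So there is a single $x$ for which the sets $X(I,x)$ have unbounded size.

Suppose $a,b\in{}^\gamma I_A$ have the same type. Then they are the images of one tuple $d$, in one $J\in\cM$, under two embeddings $J\to I$. Applying $F$, the tuples $\langle F(f_{a(i)})(x):i<\gamma\rangle$ and $\langle F(f_{b(i)})(x):i<\gamma\rangle$ are the images of $\langle F(f_{d(i)})(x):i<\gamma\rangle$ under two embeddings $F(J)\to F(I)$. So they have the same type. Hence the tuples in ${}^{<\lambda}X(I,x)$ realize at most $\mu$ types.
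\end{pf}

This leads to an exact reformulation of the problem.

\begin{theorem}\label{equiv-thm}
For each $\lambda$, the following are equivalent.
\begin{enumerate}
\item There is a minimal large $\bL_{\infty,\lambda}$-elementary category.
\item There is a minimal large $\lambda$-accessible category.
\item There is a set-indexed family of large accessible categories such that every large $\lambda$-universal class receives a faithful functor from one of them.
\item There is $\mu$ such that every large $\lambda$-universal class has arbitrarily large members that realize at most $\mu$ types of length less than $\lambda$.
\end{enumerate}
\end{theorem}

\begin{pf}
Each of (1) and (2) implies (3), using Corollary \ref{skel-cor} for (1). Lemma \ref{few-lem} shows that (3) implies (4).

Assume (4), and let $\cL$ be a large $\lambda$-universal class. By the pigeonhole principle, there is $S\subseteq\St^{<\lambda}_\cL$ of size at most $\mu$ such that the subclass of structures realizing only types from $S$ is large. This subclass is $\lambda$-universal, and it is unchanged as a category if we replace its language by one symbol for each type in $S$. So $\cL$ receives a functor that is the identity on underlying sets and maps from a large $\lambda$-universal class with at most $\mu$ symbols.

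Up to renaming symbols, there is only a set of such classes. List them as $\cL_i$, in disjoint languages, and let $\cK$ be the class of structures whose $i$th reduct is in $\cL_i$ for all $i$. Then $\cK$ is $\lambda$-universal, and it is large because each $\cL_i$ has a member on every set. The reduct functors and Corollary \ref{skel-cor} show that $\cK$ witnesses (1) and (2).
\end{pf}

\subsection{Sharps}

We use the standard relativization of a theorem of Kunen.

\begin{fact}[Kunen; see {\cite[Theorem 18.27]{jech}}]\label{kunen-fact}
Let $A$ be a set of ordinals. If there is an elementary embedding $(L_\alpha[A],\in,A)\to(L_\beta[A],\in,A)$ between limit levels whose critical point $\gamma$ satisfies $\sup A<\gamma<|\alpha|$, then $A^\sharp$ exists.
\end{fact}

\begin{theorem}\label{sharp-thm}
Suppose that some large accessible category $\cM$ has a faithful functor into every large $\aleph_1$-universal class. Then $A^\sharp$ exists for every set of ordinals $A$.
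\end{theorem}

\begin{pf}
Take $\mu$ from Lemma \ref{few-lem} for $\cM$ and $\lambda=\omega$, and increase it so that it is infinite and above $\sup A$. Let $\cL$ be the class of structures isomorphic to
$$(L_\beta[A],\in,A,\xi)_{\xi<\mu^+}$$
for some limit $\beta\geq\mu^+$, expanded by a predicate for each first-order formula.

This class is large and $\bL_{\infty,\omega_1}$-elementary. Indeed, well-foundedness is expressible in $\bL_{\omega_1,\omega_1}$; the values of the constants and of the predicate $A$ are fixed by sentences of $\bL_{\infty,\omega}$; and a first-order sentence picks out the limit levels of $L[A]$ among transitive structures. By the hypothesis and Corollary \ref{skel-cor}, there is a faithful functor $\cM\to\cL$. So there are $\beta$ and $X\subseteq L_\beta[A]$ of size $\mu^+$ whose finite tuples realize at most $\mu$ first-order types over the parameters $\xi<\mu^+$.

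Let $H$ be the hull of $X\cup\mu$ in $(L_\beta[A],\in,A)$ under the definable Skolem functions. Each ordinal in $H\cap\mu^+$ has the form $t(\bar x,\bar\xi)$ with $\bar x$ from $X$ and $\bar\xi$ from $\mu$. It is determined by $t$, $\bar\xi$, and the type of $\bar x$. Thus $|H\cap\mu^+|=\mu$, while $|H|=\mu^+$.

Since $A\subseteq\mu\subseteq H$, condensation shows that $H$ collapses to some $L_\alpha[A]$, with $|\alpha|=\mu^+$. The inverse of the collapse fixes each ordinal below $\mu$ and moves some ordinal below $\mu^+$. Now apply Fact \ref{kunen-fact}.
\end{pf}

Theorem \ref{main-thm}.(3) follows. The first assertion is the contrapositive. For the second, an $\aleph_1$-universal class is $\lambda$-universal for every uncountable $\lambda$, so by Corollary \ref{skel-cor} a minimal category of either kind would give the hypothesis of Theorem \ref{sharp-thm}.

\subsection{Squares}

A category that is minimal among \emph{all} large accessible categories yields an actual partition relation. Write $\chi'\rightarrow[\chi]^\omega_{\theta,\mu}$ iff for every $c:{}^\omega\chi'\to\theta$ there is $X\subseteq\chi'$ of size $\chi$ such that $c$ takes at most $\mu$ values on ${}^\omega X$.

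\begin{prop}\label{bracket-prop}
If there is a minimal large accessible category, then there is $\mu$ such that for all infinite $\chi$ and $\theta$ there is $\chi'$ with $\chi'\rightarrow[\chi]^\omega_{\theta,\mu}$.
\end{prop}

\begin{pf}
Take $\mu$ from Lemma \ref{few-lem} for the minimal category and $\lambda=\aleph_1$. Consider the class of sets $I$ with a coloring ${}^\omega I\to\theta$, coded by $\theta$ relations, that takes more than $\mu$ values on each subset of size $\chi$. This class is $\chi^+$-universal. By the choice of $\mu$, it receives no faithful functor from the minimal category. So it is not large, which is the conclusion.
\end{pf}

Let $\delta<\Lambda$ be regular cardinals. A \emph{$\delta$-square on $\Lambda$} is a sequence $\langle C_\alpha:\alpha_0<\alpha<\Lambda,\ \cf(\alpha)=\delta\rangle$, for some $\alpha_0<\Lambda$, such that
\begin{itemize}
\item $C_\alpha$ is a club in $\alpha$ of order type less than $\alpha$; and
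\item $C_\alpha\cap\xi=C_{\alpha'}\cap\xi$ whenever $\xi\in C_\alpha\cap C_{\alpha'}$ is a limit point of both.
\end{itemize}
Jensen's global square gives a $\delta$-square on every $\Lambda$, and $\square_\nu$ gives one on $\nu^+$.

\begin{theorem}\label{square-thm}
Suppose there is a minimal large accessible category. Then for every large enough regular $\delta$, there are arbitrarily large regular $\Lambda$ with no $\delta$-square. In particular, global square fails. If GCH holds, then $\square_\nu$ fails for a proper class of singular $\nu$.
\end{theorem}

\begin{pf}
Let $\mu\geq 2^{\aleph_0}$ be as in Proposition \ref{bracket-prop}, let $\delta>\mu$ be regular, and let $\theta>\delta$ be a cardinal. Set $\theta'=\theta^{2^{\aleph_0}}$. Choose a limit cardinal $\beta>\theta$ of uncountable cofinality with $\beta\rightarrow[\delta^+]^\omega_{\theta',\mu}$.

Equip $V_\beta$ with first-order Skolem functions, a constant for $\delta$, and the $\omega$-ary operation that forms a sequence from its entries. There are $2^{\aleph_0}$ terms $t$ in the variables $x_0,x_1,\dots$. Color $a\in{}^\omega\beta$ by the partial function $\{(t,t(a)):t(a)\in\theta\}$. Take $X\subseteq\beta$ of size $\delta^+$ on which there are at most $\mu$ colors, and let $H$ be the closure of $X$ under the operations. Then
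$$H\prec V_\beta,\qquad{}^\omega H\subseteq H,\qquad\delta\in H,\qquad|H\cap\theta|\leq\mu.$$

Let $j:\bar H\to V_\beta$ invert the transitive collapse of $H$. Since $X\subseteq H$, we have $\delta\in\bar H$. As $\delta$ is regular, so is $\Lambda:=j(\delta)$. Let $\gamma:=\sup j[\delta]=\sup(H\cap\Lambda)$. Then $\cf(\gamma)=\delta$, and $\gamma>\theta$ because $|H\cap\theta|<\delta$. So $\gamma$ is singular, and $\theta<\gamma<\Lambda$.

Suppose there is a $\delta$-square on $\Lambda$. By elementarity we can take it, and its bound $\alpha_0$, in $H$. Then $\alpha_0<\gamma$, so $C_\gamma$ is defined. The set $H\cap\gamma$ is unbounded in $\gamma$ and closed under countable suprema, so it contains $\delta$ many limit points $\xi$ of $C_\gamma$. For each such $\xi$, the set $C_\gamma\cap\xi$ is definable from $\xi$ and the square, so its order type lies in $H$. These order types are distinct and below $\otp(C_\gamma)<\gamma$. But $H\cap\gamma$ has order type $\delta$, so $H$ has fewer than $\delta$ elements below $\otp(C_\gamma)$. This is a contradiction.

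Finally, assume GCH and take $\delta=\rho^+$, where $\rho>\mu$ is a cardinal of cofinality $\omega$. Since ${}^\omega\rho\subseteq\bar H$, the cardinal $\nu:=j(\rho)$ is singular. By GCH and elementarity, $\bar H$ contains a map from $(\rho^+)^{\bar H}$ onto ${}^\omega\rho$. As $|{}^\omega\rho|>\rho$, we get $(\rho^+)^{\bar H}=\delta$. Thus $\Lambda=\nu^+$ and $\square_\nu$ fails.
\end{pf}

\begin{remark}
A supercompact cardinal does not give a minimal large accessible category. Apter and Cummings \cite{ac} force, while preserving a supercompact $\kappa$, that GCH holds and that each $\nu^+$ carries a partial square. This is a sequence of clubs of order type at most $\nu$ that agree at common limit points, indexed by the $\alpha<\nu^+$ whose cofinality is at least every $\nu^+$-supercompact cardinal $\leq\nu$. Cut their model off at the first inaccessible above $\kappa$, if there is one. Then there is a $\delta$-square on $\Lambda$ for all regular $\Lambda>\delta\geq\kappa$, so the conclusion of Theorem \ref{square-thm} fails.
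\end{remark}

\begin{question}
What is the exact consistency strength of a minimal large $\aleph_1$-accessible category? What about a minimal large accessible category?
\end{question}

\section{Applications}\label{app-sec}

\subsection{Square bracket relations}

It is classical that the countably infinite subsets of any set can be colored so that every infinite subset sees $2^{\aleph_0}$ colors (see \cite{gp}). To do so, fix a maximal almost disjoint family of countable subsets and diagonalize inside each member. Consistently, no coloring can force more colors than this, however many are available and however large a set we ask for.

\begin{cor}
If there is an extendible cardinal, then in a countably closed set-forcing extension CH holds and, for all infinite $\chi$ and $\theta$, there is $\chi'$ with
$$\chi'\rightarrow[\chi]^\omega_{\theta,\aleph_1}.$$
\end{cor}

\begin{pf}
Take $\mu\geq2^{\aleph_0}$ from Corollary \ref{min-cor} and Proposition \ref{bracket-prop}. Force with $\bP=\mathrm{Col}(\omega_1,\mu)$, which adds no countable sequences, forces CH, and gives $\mu$ size $\aleph_1$. We may assume $\chi>|\bP|$. Set $\theta'=2^{|\bP|+\theta}$ and choose $\chi'\rightarrow[\chi]^\omega_{\theta',\mu}$ in the ground model. Given a name $\dot c$ for a coloring, apply this relation to
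$$a\mapsto\{(q,i)\in\bP\times\theta:q\Vdash\dot c(\check a)=\check\imath\}.$$
Sequences with the same value get the same color in the extension, so at most $\aleph_1$ colors occur on the resulting set.
\end{pf}

\subsection{Ramsey expansions and Vop\v{e}nka's Principle}

Theorem \ref{main-ramsey-thm} says that pure sets acquire the Ramsey property once a set of relations is added. We can ask the same of any class of structures.

\begin{defin}
Let $\cC$ be a class of $\tau$-structures. An \emph{Erd\H{o}s-Rado expansion} of $\cC$ is a class $\cC^+$ of structures in a language $\tau^+\supseteq\tau$ such that
\begin{enumerate}
\item the $\tau$-reducts of members of $\cC^+$ are exactly the members of $\cC$; and
\item for all $B\in\cC^+$ and all cardinals $\sigma,\theta$, there is $C\in\cC^+$ with $C\rightarrow(B)^{<\sigma}_\theta$.
\end{enumerate}
\end{defin}

Vop\v{e}nka's Principle says that in every proper class of structures in a common finitary language, some member embeds elementarily into another. A cardinal is \emph{$\cC$-extendible} iff it is extendible by embeddings that are also elementary for a predicate naming $\cC$. Vop\v{e}nka's Principle implies that for every class $\cC$ there is a proper class of $\cC$-extendible cardinals \cite[Section 2]{ham}.

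\begin{theorem}\label{exp-thm}
If $\cC$ is a class of $\tau$-structures, $\kappa$ is $\cC$-extendible, and $\tau\in V_\kappa$, then $\cC$ has an Erd\H{o}s-Rado expansion in a $\kappa$-ary language of size $\kappa$.
\end{theorem}

The proof writes a counterexample to each small partition relation into the structure in advance, much as in the construction of a Laver function.\medskip

\begin{pf}
For a limit ordinal $\xi$ with $\tau\in V_\xi$, let $\tau_\xi$ be $\tau$ together with a $\gamma$-ary relation symbol $Q_{\gamma,x}=(\tau,\gamma,x)$ for each $\gamma<\xi$ and $x\in V_\xi$. A \emph{task} is a quadruple $t=(\eta,B,\sigma,\theta)$ in which $B$ is a $\tau_\eta$-structure and $\sigma,\theta$ are cardinals. It \emph{reserves} the symbols $Q_{\gamma,(t,i)}$ for $\gamma<\sigma$ and $i<\theta$. A $\tau_\xi$-structure $N$ \emph{handles} a task $t\in V_\xi$ iff either
\begin{itemize}
\item $N\rest\tau_\eta\rightarrow(B)^{<\sigma}_\theta$; or
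\item the symbols reserved by $t$ name the color classes of a coloring that witnesses the failure of this relation.
\end{itemize}
Let $\cC^+$ consist of the $\tau_\kappa$-expansions of members of $\cC$ that handle every task in $V_\kappa$.

Every member of $\cC$ has such an expansion. Interpret the unreserved symbols as empty. Distinct tasks reserve distinct symbols, and a symbol of $\tau_\eta$ can only be reserved by a task whose first entry is less than $\eta$. So the tasks can be handled by induction on their first entry.

Now let $B\in\cC^+$ and let $\sigma,\theta$ be cardinals. Then $t=(\kappa,B,\sigma,\theta)$ is a task. Choose a limit $\alpha$ with $t\in V_\alpha$, and $j:V_\alpha\to V_\beta$ witnessing $\cC$-extendibility. By elementarity, $j(B)$ is a $\tau_{j(\kappa)}$-expansion of a member of $\cC$ that handles every task in $V_{j(\kappa)}$. (Handling is computed correctly in $V_\alpha$ and $V_\beta$.) In particular, $j(B)$ handles $t$, and $C:=j(B)\rest\tau_\kappa$ belongs to $\cC^+$.

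The symbols of $\tau_\kappa$ are fixed by $j$ and have arity less than $\kappa$, so $j\rest B$ embeds $B$ into $C$. As in Claim 2 of Theorem \ref{part-thm}, if $a,b\in{}^{<\sigma}B$ have the same type, then $j\circ a$ and $j\circ b$ have the same type in $j(B)$. Suppose $C\rightarrow(B)^{<\sigma}_\theta$ failed. Then the symbols reserved by $t$ would define in $j(B)$ a coloring with no type-homogeneous embedding of $B$ into $C$. But $j\rest B$ is such an embedding.
\end{pf}

For expansions, the large cardinal hypotheses are exact. The \emph{Morleyization} of a class adds a predicate for each first-order formula, so that embeddings become elementary.

\begin{theorem}\
\begin{enumerate}
\item Vop\v{e}nka's Principle holds iff every class of structures in a common language has an Erd\H{o}s-Rado expansion.
\item There is an extendible cardinal iff the Morleyization of the class of structures $(V_\alpha,\in)$ has an Erd\H{o}s-Rado expansion.
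\end{enumerate}
\end{theorem}

\begin{pf}
Both forward directions follow from Theorem \ref{exp-thm}. For (2), note that the class is uniformly definable in the limit ranks, so extendibility embeddings respect it.

For the converse of (1), let $\cC$ be the Morleyization of a counterexample to Vop\v{e}nka's Principle, and suppose it has an Erd\H{o}s-Rado expansion $\cC^+$. The members of $\cC$ are pairwise nonisomorphic, so they have unbounded size. Hence some infinite $B\in\cC^+$ has two distinct elements of the same type. Take $C\in\cC^+$ with $C\rightarrow(B)^{<2}_{|B|}$. Since $B$ embeds in $C$, their reducts are the same member of $\cC$, so $|C|=|B|$. A coloring that is injective on the points of $C$ then has no type-homogeneous embedding, a contradiction.

For the converse of (2), let the infinite cardinal $\mu$ bound the number of $1$-types in the expanded language. Given $\alpha>\mu^+$, let $B\in\cC^+$ expand $V_\alpha$, and take $C\in\cC^+$, expanding some $V_\beta$, with $C\rightarrow(B)^{<2}_{\mu^+}$. Color each ordinal below $\mu^+$ by itself and everything else by $0$. Two ordinals below $\mu^+$ have the same type in $B$, so a type-homogeneous embedding must move one of them. This gives an elementary $V_\alpha\to V_\beta$ with critical point below $\mu^+$.

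A single $\kappa$ is therefore the critical point for unboundedly many $\alpha$, and so, by restriction, for all $\alpha>\kappa$. By \cite[Proposition 23.15]{kan}, the requirement $j(\kappa)>\alpha$ may be dropped from the definition of extendibility, so $\kappa$ is extendible.
\end{pf}

\end{document}
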